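\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bF}{\mathbb F}
\newcommand{\bfP}{\mathbf P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\HHH}{H}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
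\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\stmod}{stmod}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{Periodic modules, algebraic modules, and Jordan type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Craven conjectured that, for $p$ odd, an absolutely indecomposable module for
$\Z/p\Z\times\Z/p\Z$ of dimension divisible by $p$ is algebraic if and only if
it is periodic. We show that both implications fail, for every odd prime $p$
and over every field of characteristic $p$. A matrix of cohomology classes
gives a periodic module of dimension $3p^2$ which is not algebraic. Vector
bundles on an elliptic curve give, for every $n$, an absolutely indecomposable
algebraic module whose stable Jordan type is $n[1]$ away from four points. We
also prove that all periodic modules for a finite group are algebraic exactly
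when its Sylow $p$-subgroups are cyclic or Klein four groups, and we disprove
Craven's companion conjecture for dihedral $2$-groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{CFP}, Carlson, Friedlander and Pevtsova studied modular
representations through their Jordan types along $\pi$-points. Their
constructions exploit the gap between a module and its restrictions: the
restrictions can be kept very simple while the module is not. This happens for
the kernel of a suitable matrix of cohomology classes \cite[6.6]{CFP}, and for
an extension which splits along every $\pi$-point \cite[6.1]{CFP}. In this
paper we apply two similar constructions to a problem about tensor powers.

Following Alperin \cite{Al}, a module for a finite group is called algebraic if
its tensor powers involve only finitely many indecomposable summands. If the
Sylow $p$-subgroups are cyclic, every module is algebraic. For the Klein four
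group, Conlon's computations \cite{Co} show that a non-projective
indecomposable module is algebraic precisely when it is trivial or periodic.
The next case is $E=\Z/p\Z\times\Z/p\Z$ with $p$ odd, which has wild
representation type. Here Craven conjectured that an absolutely indecomposable
module of dimension divisible by $p$ is algebraic if and only if it is periodic
(\cite{Cr1}, \cite[2.7]{Cr2}). He verified this for all modules of dimension
$3$ or $6$ over $\bF_3$ and for thousands of further examples. He also noted in
\cite{Cr1} that for odd $p$ no periodic, non-algebraic indecomposable module
was known for any group.

Recent work supplies more modules which obey the conjecture. Coulembier and
Flake \cite{CF} showed that the restrictions of tilting $SL_2$-modules along
an embedding $E\subset SL_2(k)$ have finitely many indecomposable summands.
Their conjecture that these restrictions include the tensor product of the
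Steinberg module with an arbitrary $kE$-module has now been proved
(\cite{OA}, see also \cite{Sh}). The non-projective summands of such tensor
products are therefore both periodic and algebraic.

We show that neither implication of Craven's conjecture holds for any odd
prime. Theorem \ref{periodic} exhibits an absolutely indecomposable periodic
module of dimension $3p^2$ which is not algebraic. It is the kernel of a
$2\times2$ matrix of cohomology classes. The diagonal entries determine its
Jordan types. An off-diagonal entry, which vanishes along every $\pi$-point,
forces the $n$-th tensor power to have an indecomposable summand of dimension
greater than $n$. To control the tensor powers we use Proposition \ref{T},
which compares them with tensor powers of a complex over a polynomial ring.

For the opposite implication, Theorem \ref{algebraic} produces for each
$n\geq1$ an absolutely indecomposable algebraic $kE$-module whose stable Jordan
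type is $n[1]$ outside four points of $\Pi(E)=\bP^1$. This module is not
periodic, and its dimension is congruent to $n$ modulo $p$. We obtain it by
gluing direct sums of two fixed modules, using the transition matrix of an
Atiyah bundle on the double cover of $\bP^1$ branched at the four points. The
gluing theorem is due to Balmer and Favi \cite{BF}, and it was used to
construct endotrivial modules by Balmer, Benson and Carlson \cite{BBC}. The
classical facts we need about Atiyah bundles are collected in the Appendix.

In \S\ref{other} we turn to arbitrary finite groups and allow $p=2$. Theorem
\ref{groups} asserts that every periodic module is algebraic if and only if the
Sylow $p$-subgroups are cyclic or Klein four groups. Corollary \ref{dihedral}
disproves the analogue of Craven's conjecture for dihedral $2$-groups,
formulated in \cite{Cr3}.

Throughout, $k$ is any field of characteristic $p>0$ and $G$ is a finite group.
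All $kG$-modules are finite dimensional, except for the terms of the complexes
in \S\ref{tensor}. We write $\Sigma$ for the suspension in a triangulated
category, so that $\Sigma=\Omega^{-1}$ in the stable module category
$\stmod(kG)$.

\section{Algebraic modules and Jordan type}
\label{recall}

This section fixes terminology and states the conjecture.

\begin{defn}
A $kG$-module $M$ is \emph{algebraic} if only finitely many isomorphism classes
of indecomposable modules occur as direct summands of the modules
$M^{\otimes n}$, $n\geq1$. It is \emph{periodic} if it is not projective and
$\Omega^n(M)\cong M$ in $\stmod(kG)$ for some $n>0$.
\end{defn}

A module is algebraic if and only if its class in the Green ring is a root of a
non-zero integral polynomial. Algebraic modules are closed under direct sums,
direct summands, tensor products, restriction and induction (see
\cite[II.5]{Fe}). Adding a projective summand or extending the field does not
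affect whether a module is algebraic.

A \emph{$\pi$-point} of $G$ is a flat map of $K$-algebras
$\alpha_K:K[t]/t^p\to KG$, for a field extension $K/k$, which factors through
the group algebra of an abelian $p$-subgroup. If $\alpha_K^*(K\otimes M)$ has
$a_i$ Jordan blocks of size $i$, then $M$ has \emph{Jordan type}
$a_p[p]+\dots+a_1[1]$ at $\alpha_K$. Omitting $a_p[p]$ gives the \emph{stable
Jordan type}. Two $\pi$-points are equivalent if the same modules have stable
Jordan type zero at both. We write $\Pi(G)$ for the set of equivalence classes.
The \emph{support} $\Pi(G)_M$ consists of the classes at which the stable
Jordan type of $M$ is non-zero. As usual, $\HHH^\bullet(G,k)$ denotes the
cohomology ring if $p=2$ and its even part if $p$ is odd.

\begin{thm}[\cite{FP}; {\cite[Chapter 5]{Be}}]
\label{support}
The set $\Pi(G)$ is identified with $\Proj\HHH^\bullet(G,k)$, and supports are
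closed subsets. Moreover:
\begin{enumerate}
\item $M$ is projective if and only if $\Pi(G)_M$ is empty, and periodic if and
only if $\Pi(G)_M$ is finite and non-empty.
\item $\Pi(G)_{M\otimes M'}=\Pi(G)_M\cap\Pi(G)_{M'}$.
\item If $\xi\in\HHH^\bullet(G,k)$ has degree $d>0$, then the support of the
cone of $\xi:k\to\Sigma^dk$ is the zero locus of $\xi$.
\end{enumerate}
\end{thm}

In particular, if $\xi$ has no zero on $\Pi(G)_M$, then
$\xi\otimes\Id:M\to\Sigma^dM$ is a stable isomorphism.

In the following statement the free module of rank one, which is algebraic, is
of course to be counted with the periodic modules.

\begin{conj}[Craven; \cite{Cr1}, {\cite[2.7]{Cr2}}]
\label{craven}
Let $p$ be odd, let $E=\Z/p\Z\times\Z/p\Z$, and let $M$ be an absolutely
indecomposable $kE$-module of dimension divisible by $p$. Then $M$ is algebraic
if and only if it is periodic.
\end{conj}

From now until \S\ref{other} we assume that $p$ is odd, and $E$ denotes this
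group. We have
\begin{equation}
\label{coho}
\HHH^*(E,k)=S\otimes\Lambda(\eta_1,\eta_2),\qquad S=k[\zeta_1,\zeta_2],
\end{equation}
where $\eta_1,\eta_2$ form a basis of $\HHH^1(E,\bF_p)$ and $\zeta_i$ is the
Bockstein of $\eta_i$. Set $\omega=\eta_1\eta_2$. Then
$\HHH^\bullet(E,k)=S\oplus S\omega$ and $\omega^2=0$, so that the space
$\Pi(E)$ is $\Proj S=\bP^1$.

\section{Matrices of cohomology classes and tensor products}
\label{tensor}

We describe how to substitute two cohomology classes into a complex over a
polynomial ring in a manner compatible with tensor products. Substitution of
polynomial generators of cohomology appears in \cite{BP}. Here one of the
classes will be nilpotent.

Let $D(kG)$ be the unbounded derived category of all $kG$-modules. The
variables $a,b,a_1,a_2$ have cohomological degree $2$, and polynomial rings in
them are viewed as differential graded (dg) algebras with zero differential.

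\begin{defn}
A \emph{model} of $\xi\in\HHH^2(G,k)$ is a dg $kG[a]$-module $P$ for which
there is an isomorphism $P\cong k$ in $D(kG)$ carrying $a:P\to\Sigma^2P$ to
$\xi$.
\end{defn}

The second part of the next lemma is where we need $p$ to be odd. Its proof
uses the symmetry behind Carlson's theorem that, for $p$ odd, a class $\xi$ of
even degree annihilates the cohomology of the module $L_\xi$ (see
\cite[\S5.9]{Be}).

\begin{lemma}
\label{model}
Let $\xi\in\HHH^2(G,k)$.
\begin{enumerate}
\item There is a model of $\xi$ which is free as a graded $k[a]$-module. Any
two models of $\xi$ are quasi-isomorphic as dg $kG[a]$-modules.
\item Let $P$ be a model of $\xi$, and let $a_1=a\otimes1$ and $a_2=1\otimes a$
act on $P\otimes P$. As a dg $kG[a_1,a_2]$-module, $P\otimes P$ is
quasi-isomorphic to $P$ with both $a_1$ and $a_2$ acting as $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
A projective resolution of $k$ with a chain map lifting $\xi$ is a model. For
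any model $P$, the sequence of dg $kG[a]$-modules
$$
0\longrightarrow k[a]\otimes\Sigma^{-2}P
\xrightarrow{\ a\otimes1-1\otimes a\ }k[a]\otimes P
\longrightarrow P\longrightarrow0
$$
is exact. Thus $P$ is quasi-isomorphic to the mapping cone of the first map,
which is free over $k[a]$. In the derived category of $kG[a]$, this cone is
isomorphic to the cone of
$a\otimes1-1\otimes\xi:k[a]\otimes\Sigma^{-2}k\to k[a]\otimes k$, which depends
only on $\xi$. This proves (1).

For (2), we may assume that $P$ is free over $k[a]$. Then $Q=P\otimes P$ is
free over $k[a_1,a_2]$, so that $\delta=a_1-a_2$ is injective on $Q$. Write
$Q=Q^+\oplus Q^-$ for the eigenspace decomposition under the interchange of
factors, taken with the usual signs. The interchange acts trivially on the
cohomology $k\otimes k$ of $Q$, so $Q^-$ is acyclic. The operator $a_1+a_2$
preserves $Q^+$ and $Q^-$, whereas $\delta$ maps each into the other. Hence
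$$
Q'=Q^-\oplus\delta Q^-
$$
is an acyclic dg $kG[a_1,a_2]$-submodule of $Q$ which contains $\delta Q$. So
$Q\to Q/Q'$ is a quasi-isomorphism, and $a_1=a_2$ on $Q/Q'$. With this common
operator $Q/Q'$ is a model of $\xi$, and we apply (1).
\end{proof}

Fix classes $\xi,\xi'\in\HHH^2(G,k)$ with models $P,P'$. Let $R=k[a,b]$, and
let $\bfP=P\otimes P'$, with $a$ acting on the first factor and $b$ on the
second. Let $F$ be a bounded chain complex of finitely generated graded free
$R$-modules. We regard $F$ as a dg $R$-module by passing to the total degree,
and we define
$$
T(F)=F\otimes_R\bfP.
$$
This complex of $kG$-modules has a finite filtration whose quotients are shifts
of $\bfP\cong k$, so its cohomology is finite dimensional. If $F$ has two
terms, then $T(F)$ is the cone of the map between sums of shifts of $k$
obtained by substituting $\xi,\xi'$ for $a,b$ in the differential of $F$.

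In the following proposition, $a$ and $b$ act on the cohomology of $G$ with any
coefficients by cup product with $\xi$ and $\xi'$.

\begin{prop}
\label{T}
Let $F,F'$ be bounded complexes of finitely generated graded free $R$-modules.
\begin{enumerate}
\item $T(F)\otimes T(F')\cong T(F\otimes_RF')$ in $D(kG)$.
\item If $H=\HHH^*(G,k)$ has projective dimension at most $1$ over $R$, then
there is an isomorphism of graded $R$-modules
$$
\HHH^*(G,T(F))\ \cong\ \bigoplus_j\Sigma^j\HHH_j(F\otimes_RH).
$$
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{model}(2) to $P$ and to $P'$. We find that
$\bfP\otimes\bfP$ is quasi-isomorphic, as a dg module over
$kG\otimes R\otimes R$, to $\bfP$ with both copies of $R$ acting in the given
way. Tensoring with a bounded complex of free modules preserves
quasi-isomorphisms. Therefore
\begin{align*}
T(F)\otimes T(F')&\cong(F\otimes_kF')\otimes_{R\otimes R}(\bfP\otimes\bfP)\\
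&\simeq(F\otimes_kF')\otimes_{R\otimes R}\bfP\ \cong\ T(F\otimes_RF')
\end{align*}
as dg modules over $kG\otimes R\otimes R$. This proves (1).

Taking $F'=R$, we see that the two copies of $R$ act on $T(F)\otimes\bfP$ by
the same morphisms in $D(kG)$. In other words, the operators $a,b$ on the dg
module $T(F)$ represent $\Id\otimes\xi$ and $\Id\otimes\xi'$. Let $X$ be a
projective resolution of $k$ and set $\cC=\Hom_{kG}(X,\bfP)$. This is a dg
$R$-module with cohomology $H$. By what we have just seen, $\HHH^*(G,T(F))$ is
the cohomology of $F\otimes_R\cC$ as a graded $R$-module.

Choose a graded free resolution $0\to L_1\to L_0\to H\to0$. Lift a basis of
$L_0$ to cocycles of $\cC$. The images of a basis of $L_1$ are then
coboundaries, and a choice of cochains bounding them defines a
quasi-isomorphism $\cone(L_1\to L_0)\to\cC$. Thus $\cC$ is quasi-isomorphic to
$H$ with zero differential, and (2) follows.
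\end{proof}

To pass to modules, we use the functor from the bounded derived category onto
$\stmod(kG)$ of \cite{Ri}. It is exact and preserves tensor products. In all
sufficiently large degrees, the hypercohomology of a complex agrees with the
Tate cohomology of its image, compatibly with cup products.

\section{A periodic module which is not algebraic}
\label{first}

Our first example is a square version of the construction of \cite[6.6]{CFP}.
Let $\zeta,u$ be any basis of the degree $2$ part of $S$. Representing
cohomology classes by maps from Heller shifts of $k$, we define $M_\zeta$ by
the exact sequence
\begin{equation}
\label{M}
0\longrightarrow M_\zeta\longrightarrow\Omega^2(k)\oplus\Omega^4(k)
\xrightarrow{\ \varphi\ }k\oplus k\longrightarrow0,
\qquad
\varphi=\begin{pmatrix}\zeta&0\\ \omega&\zeta^2\end{pmatrix}.
\end{equation}
The map $\varphi$ is surjective because its diagonal entries are non-zero.

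We apply \S\ref{tensor} with $\xi=\zeta$ and $\xi'=\omega$. Let $F$ be the
complex
$$
\Sigma^{-2}R\oplus\Sigma^{-4}R
\xrightarrow{\ \left(\begin{smallmatrix}a&0\\ b&a^2\end{smallmatrix}\right)\ }
R\oplus R
$$
in homological degrees $1$ and $0$. The image of $T(F)$ in $\stmod(kE)$ is
$\Sigma M_\zeta$. The $R$-module $W=\HHH_0(F)$ has generators $w_1,w_2$ in
degree $0$ and relations
$$
aw_1+bw_2=0,\qquad a^2w_2=0.
$$
It is annihilated by $a^3$. Let $\fm=(a,b)$. Sending $w_1$ to $-b$ and $w_2$ to
$a$ gives, up to a shift of grading, an isomorphism
\begin{equation}
\label{linear}
W/\fm^2W\ \cong\ \fm/\fm^3.
\end{equation}
Recall that $\fm^n/\fm^{n+2}$ is indecomposable for every $n$: multiplication
by $a$ and $b$ makes it the indecomposable Kronecker module of dimension vector
$(n+1,n+2)$.

\begin{prop}
\label{basic}
The module $M_\zeta$ has dimension $3p^2$ and is absolutely indecomposable. Its
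support is the single point $\zeta=0$, so that it is periodic.
\end{prop}

\begin{proof}
The dimension follows from the formula $\dim\Omega^{2n}(k)=np^2+1$ for
$n\geq0$ \cite[6.9]{CFP}. Along a $\pi$-point at which $\zeta$ does not vanish,
$\varphi$ is stably a triangular matrix with invertible diagonal, so $M_\zeta$
has stable Jordan type zero. Along any other $\pi$-point all entries of
$\varphi$ vanish stably, and the stable Jordan type is $2[p-1]+2[1]$. This
determines the support.

Since $k$ is arbitrary, it remains to prove that $M_\zeta$ is indecomposable.
It has no projective summand, for such a summand would split off from
$\Omega^2(k)\oplus\Omega^4(k)$. Every non-projective $kE$-module has non-zero
Tate cohomology, and $u$ acts invertibly on the Tate cohomology of $M_\zeta$.
So it suffices to show that $\widehat\HHH^*(E,\Sigma M_\zeta)$ is
indecomposable over $A=\HHH^*(E,k)[u^{-1}]$.

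As $\zeta$ is not a zero divisor, $\varphi$ is injective on $A\oplus A$, and
$\widehat\HHH^*(E,\Sigma M_\zeta)$ is its cokernel. This cokernel is generated
over $A$ by its degree $0$ part. The degree $0$ part of $A$ is isomorphic to
the ungraded ring $R/(b^2)$, by $a\mapsto\zeta/u$ and $b\mapsto\omega/u$, and
the degree $0$ part of the cokernel is then $W/b^2W$. The ideal $\fm$ acts
nilpotently on $W/b^2W$, and the quotient (\ref{linear}) is indecomposable. By
Nakayama's Lemma, $W/b^2W$ is indecomposable, and hence so is the cokernel.
\end{proof}

The large summands of the tensor powers of $M_\zeta$ come from the following
observation about $W$.

\begin{lemma}
\label{large}
For $n\geq1$, let $W_n=(W\otimes_R\dots\otimes_RW)\otimes_RR/(b^2)$, with $n$
factors $W$. Then $W_n$ is finite dimensional, and it has an indecomposable
graded summand whose degree $0$ part has dimension at least $n+1$.
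\end{lemma}

\begin{proof}
The module $W_n$ is finitely generated and annihilated by $a^3$ and $b^2$, so
it is finite dimensional.

The multiplication map $\fm\otimes_R\fm^j\to\fm^{j+1}$ is surjective with
kernel $\Tor_1^R(k,\fm^j)$. The relations among the monomial generators of
$\fm^j$ are linear, so this kernel lies in the lowest non-zero degree of
$\fm\otimes_R\fm^j$. A vector space complement to the kernel in that degree,
together with all higher degrees, is a submodule mapping isomorphically onto
$\fm^{j+1}$. By induction, $\fm^n$ is a summand of the $n$-th tensor power of
$\fm$ over $R$.

It now follows from (\ref{linear}) that $W_n/\fm^2W_n$ has the summand
$\fm^n/\fm^{n+2}$, shifted so that its $n+1$ generators lie in degree $0$. By
the Krull--Schmidt theorem, this indecomposable module is a summand of
$W'/\fm^2W'$ for some indecomposable graded summand $W'$ of $W_n$.
\end{proof}

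We can now disprove one implication of Conjecture \ref{craven}.

\begin{thm}
\label{periodic}
For every $n\geq1$, the module $M_\zeta^{\otimes n}$ has an indecomposable
summand of dimension greater than $n$. Thus $M_\zeta$ is an absolutely
indecomposable periodic $kE$-module of dimension $3p^2$ which is not algebraic.
\end{thm}

\begin{proof}
By (\ref{coho}), we have a decomposition of graded $R$-modules
$$
\HHH^*(E,k)=\bigoplus_{j\geq0}
\Bigl(R/(b^2)\cdot u^j\ \oplus\ R/(b)\cdot u^j\eta_1\ \oplus\
R/(b)\cdot u^j\eta_2\Bigr).
$$
This module has projective dimension $1$. Let $F^{\otimes n}$ be the $n$-th
tensor power of $F$ over $R$. Since
$\HHH_0(F^{\otimes n}\otimes_RR/(b^2))=W_n$, Proposition \ref{T}(2) shows that
$\HHH^*(E,T(F^{\otimes n}))$ has a summand $\Sigma^{-2j}W_n$ for every
$j\geq0$.

By Proposition \ref{T}(1), the image of $T(F^{\otimes n})$ in $\stmod(kE)$ is
$\Sigma^n(M_\zeta^{\otimes n})$. Write
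$M_\zeta^{\otimes n}=X_1\oplus\dots\oplus X_r$ with each $X_i$ indecomposable.
For $m$ sufficiently large, there is an isomorphism of graded $R$-modules
$$
\HHH^{\geq m}(E,T(F^{\otimes n}))\ \cong\
\bigoplus_{i=1}^r\widehat\HHH^{\geq m}(E,\Sigma^nX_i).
$$
Let $W'$ be the summand of $W_n$ given by Lemma \ref{large}, and choose $j$
with $2j\geq m$. Then $\Sigma^{-2j}W'$ is a summand of the left side. Its ring
of degree-preserving endomorphisms is local, so it is a summand of one of the
$r$ terms on the right. Consequently
$\dim\widehat\HHH^d(E,X_i)\geq n+1$ for some $i$ and some $d$.

The class $u$ has no zero on the support of $X_i$, so the Tate cohomology of
$X_i$ is periodic of period $2$. We may therefore take $d=0$ or $d=-1$. In
these two degrees Tate cohomology is a subquotient of the coefficient module.
Hence $\dim X_i\geq n+1$.
\end{proof}

\begin{remark}
If $\omega$ is replaced by $0$ in (\ref{M}), the kernel becomes
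$L_\zeta\oplus L_{\zeta^2}$. This module has the same Jordan type as $M_\zeta$
at every $\pi$-point. It is algebraic, because for $\xi=\zeta$ or $\zeta^2$ the
module $L_\xi$ is periodic and $L_\xi\otimes L_\xi$ is stably a sum of two
Heller shifts of $L_\xi$ \cite[\S5.9]{Be}.
\end{remark}

\section{Constructing algebraic modules by gluing}
\label{second}

In \cite[6.1]{CFP}, the Jordan types of a module are controlled by arranging
that it looks like a direct sum along each $\pi$-point. We use a similar but stronger
condition, in which a module becomes a direct sum on each of two open
sets covering $\Pi(E)$. Tensor products of such modules can be computed from
transition matrices.

Let $\cK=\stmod(kE)$. Let $h\in S$ be a non-zero homogeneous element of
positive degree, and let $U\subset\Pi(E)$ be the complement of its zero locus.
We denote by $\cK(U)$ the Verdier quotient of $\cK$ by the modules whose
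support does not meet $U$. The quotient functor preserves tensor products. We
refer to morphisms in $\cK(U)$ as morphisms \emph{over $U$}.

\begin{thm}[{\cite[\S3]{Ba}; \cite[\S5]{BF}}]
\label{glue}
\
\begin{enumerate}
\item $\Hom_{\cK(U)}(X,X')$ is the degree $0$ part of
$\widehat\Ext^*_{kE}(X,X')[h^{-1}]$.
\item Let $\Pi(E)=U_1\cup U_2$ be a cover by two such open sets, let $A_1,A_2$
be $kE$-modules, and let $\gamma:A_1\to A_2$ be an isomorphism over
$U_1\cap U_2$. Then there are a finite dimensional $kE$-module $X$ and
isomorphisms $\sigma_i:X\to A_i$ over $U_i$ such that
$\sigma_2=\gamma\sigma_1$ over $U_1\cap U_2$. The module $X$ is unique up to
isomorphism in $\cK$.
\end{enumerate}
\end{thm}

We write $\cO(U)$ for the degree $0$ part of $S[h^{-1}]$. By (1) and
(\ref{coho}), the ring $\End_{\cK(U)}(k)$ is the direct sum of $\cO(U)$ and an
ideal of square zero. We denote the projection onto $\cO(U)$ by
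$c\mapsto\ol c$.

The group $E$ has $p+1\geq4$ subgroups of order $p$. Choose four of them,
$C_1,\dots,C_4$, and let $z_i\in S$ be the inflation of a generator of
$\HHH^2(E/C_i,k)$. The $z_i$ are pairwise non-proportional linear forms in
$\zeta_1,\zeta_2$, and $z_i$ vanishes at the point of $\Pi(E)$ given by $C_i$.
Set $f=z_1z_2z_3z_4$ and
$$
U_1=\{z_1z_2\neq0\},\qquad U_2=\{z_3z_4\neq0\},\qquad U_0=U_1\cap U_2.
$$
Let $\cJ$ be the class of direct sums of the modules $\Ind_{C_i}^E([j])$, where
$1\leq i\leq4$ and $1\leq j\leq p$. It is closed under tensoring with arbitrary
$kE$-modules, and its members are zero over $U_0$.

The next lemma provides a substitute for a square root of $f$. The module $N$
is one of Dade's endo-permutation modules \cite{Da}.

\begin{lemma}
\label{root}
There are a $kE$-module $N$, classes $\alpha\in\Ext^4_{kE}(k,N)$ and
$\beta\in\Ext^4_{kE}(N,k)$, and a split surjection $\mu:N\otimes N\to k$ with
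kernel in $\cJ$, such that
$$
\beta\alpha=f,\qquad\alpha\beta=f\cdot\Id_N,\qquad\mu(\alpha\otimes\alpha)=f.
$$
\end{lemma}

\begin{proof}
We first work with the cyclic group $E/C_i$. Let $D_i$ be its Jordan block of
size $p-1$, so that $D_i=\Omega(k)$. Choose a stable isomorphism
$\alpha_i:k\to\Sigma D_i$ and put $\beta_i=z_i\alpha_i^{-1}$. Since Tate and
ordinary Ext agree in positive degrees, these are classes in $\Ext^1(k,D_i)$
and $\Ext^1(D_i,k)$, with $\beta_i\alpha_i=z_i$ and
$\alpha_i\beta_i=z_i\cdot\Id$. The module $D_i\otimes D_i$ is the direct sum of
$k$ and a free module; let $\mu_i$ be the projection to $k$. Then
$\mu_i(\alpha_i\otimes\alpha_i)$ is a stable isomorphism $k\to\Sigma^2k$, and
so it is a non-zero multiple of $z_i$.

Inflate these data to $E$. Let $N=D_1\otimes\dots\otimes D_4$, and let
$\alpha,\beta,\mu$ be the tensor products of the $\alpha_i,\beta_i,\mu_i$. Then
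$\mu$ is a split surjection with kernel in $\cJ$, and the three identities hold
up to non-zero scalars. Rescale $\beta$ and $\mu$ so that the first and third
hold exactly. If $\alpha\beta=cf\cdot\Id_N$, then
$f^2=\beta\alpha\beta\alpha=cf^2$, so that $c=1$.
\end{proof}

Let $Y=\Proj S[y]/(y^2-f)$, where $y$ has cohomological degree $4$. This is a
smooth curve of genus one, a double cover of $\bP^1$ with covering involution
$\iota:y\mapsto-y$. The four fixed points of $\iota$ are $k$-rational. Let
$Y_i\subset Y$ be the affine open set lying over $U_i$.

For a $\Z/2\Z$-graded vector space $V=V_+\oplus V_-$, we let $\iota$ act on
$V_\pm$ by $\pm1$ and obtain an equivariant bundle $\cO_Y\otimes V$. We also
form the $kE$-module
$$
N(V)=(V_+\otimes k)\oplus(V_-\otimes N).
$$
In homogeneous bases, an equivariant map $g:\cO_Y\otimes V\to\cO_Y\otimes V'$
over $Y_i$ is a matrix. Its entries between equal signs lie in $\cO(U_i)$. Its
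entries between opposite signs have the form $cy$, where $c$ has degree $-4$ in
the localization of $S$ defining $U_i$. We define a morphism
$$
N(g):N(V)\longrightarrow N(V')
$$
over $U_i$ by keeping the entries of the first kind, and by replacing $cy$ with
$c\alpha$ if it goes from $+$ to $-$ and with $c\beta$ if it goes from $-$ to
$+$. The first two identities of Lemma \ref{root} give $N(g'g)=N(g')N(g)$.

Let $\cU$ be the category of $\iota$-equivariant vector bundles on $Y$ whose
underlying bundle is an iterated extension of copies of $\cO_Y$. By Proposition
\ref{atiyah}(1), each $\cE\in\cU$ has an equivariant filtration whose
associated graded bundle is $\cO_Y\otimes V$ for some $V$. The filtration
splits equivariantly over $Y_1$ and over $Y_2$, because these are affine and
$p$ is odd. Thus $\cE$ is obtained from the bundles $\cO_Y\otimes V$ on $Y_1$
and $Y_2$ by means of an equivariant transition automorphism $g$ over $Y_0$.

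\begin{defn}
We let $\Theta(\cE)\in\cK$ be the object given by Theorem \ref{glue}(2) for
$A_1=A_2=N(V)$ and $\gamma=N(g)$.
\end{defn}

If $(V',g')$ presents an isomorphic bundle, then $g'=h_2gh_1^{-1}$ for
equivariant isomorphisms $h_i$ over $Y_i$. The isomorphisms $N(h_i)$ identify
the two gluing problems. Hence the isomorphism class of $\Theta(\cE)$ depends
only on that of $\cE$. Clearly
$\Theta(\cE\oplus\cE')\cong\Theta(\cE)\oplus\Theta(\cE')$.

Our computations take place over $U_0$, where $N$ becomes trivial. Put
$$
\tau=\frac{y}{z_1z_2},\qquad\nu=\frac{\alpha}{z_1z_2}:k\longrightarrow N.
$$
These are defined over $Y_1$ and $U_1$, and are invertible over $Y_0$ and
$U_0$. By Lemma \ref{root},
\begin{equation}
\label{nu}
\mu(\nu\otimes\nu)=\tau^2=\frac{z_3z_4}{z_1z_2}.
\end{equation}
Using $\nu$, we identify $N(V)$ with $V\otimes k$ over $U_0$. Using $\tau$, we
identify the module $\cO(U_0)V_+\oplus\cO(U_0)\tau V_-$ of invariant sections
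of $\cO_Y\otimes V$ over $Y_0$ with $\cO(U_0)\otimes V$. An equivariant
endomorphism $g$ over $Y_0$ acts on invariant sections by a matrix $[g]$ with
entries in $\cO(U_0)$. In block form with respect to $V_+\oplus V_-$,
\begin{equation}
\label{blocks}
g=\begin{pmatrix}g_{11}&\tau g_{12}\\ \tau g_{21}&g_{22}\end{pmatrix},
\qquad
[g]=\begin{pmatrix}g_{11}&\tau^2g_{12}\\ g_{21}&g_{22}\end{pmatrix}.
\end{equation}
The map $g\mapsto[g]$ is a ring isomorphism onto $\cO(U_0)\otimes\End_k(V)$.
Since $\beta\alpha=f$, the matrix of $N(g)$ on $V\otimes k$ is also $[g]$.

We first check that $\Theta$ is multiplicative modulo $\cJ$.

\begin{prop}
\label{mult}
For $\cE,\cE'\in\cU$ there is a module $J\in\cJ$ such that
$$
\Theta(\cE)\otimes\Theta(\cE')\ \cong\ \Theta(\cE\otimes\cE')\oplus J
\qquad\text{in }\cK.
$$
\end{prop}

\begin{proof}
Let $\cE,\cE'$ be presented by $(V,g)$ and $(V',g')$. Then $\cE\otimes\cE'$ is
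presented by $(V\otimes V',g\otimes g')$, while
$\Theta(\cE)\otimes\Theta(\cE')$ is glued from two copies of
$N(V)\otimes N(V')$ along $N(g)\otimes N(g')$. Define
$$
m:N(V)\otimes N(V')\longrightarrow N(V\otimes V')
$$
by $\mu$ on the summands $N\otimes N$ and by the evident identifications on the
other summands. This is a split surjection of $kE$-modules whose kernel $J$
lies in $\cJ$.

By (\ref{nu}), the matrix of $m$ over $U_0$ is the diagonal matrix $d$ which is
$\tau^2$ on $V_-\otimes V'_-$ and $1$ on the other three summands of
$V\otimes V'$. The same matrix describes the tensor product of invariant
sections, because $\tau v\otimes\tau v'=\tau^2(v\otimes v')$. Hence
$d\,([g]\otimes[g'])=[g\otimes g']\,d$; that is,
$$
m\circ(N(g)\otimes N(g'))=N(g\otimes g')\circ m\qquad\text{over }U_0.
$$
Since $J$ is zero over $U_0$, a splitting of $m$ identifies the gluing problem
solved by $\Theta(\cE)\otimes\Theta(\cE')$ with the one solved by
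$\Theta(\cE\otimes\cE')\oplus J$. Uniqueness in Theorem \ref{glue}(2) completes
the proof.
\end{proof}

Next we show that an endomorphism of the glued module determines an
endomorphism of the bundle.

\begin{prop}
\label{endo}
For $\cE\in\cU$ there is a homomorphism of $k$-algebras
$$
\rho:\End_\cK(\Theta(\cE))\longrightarrow\End_\cU(\cE)
$$
such that every element of its kernel is nilpotent over $U_0$.
\end{prop}

\begin{proof}
Let $\cE$ be presented by $(V,g)$. An endomorphism $e$ of $\Theta(\cE)$ gives
endomorphisms $e_i=\sigma_ie\sigma_i^{-1}$ of $N(V)$ over $U_i$, with
$e_2N(g)=N(g)e_1$ over $U_0$. Over $U_0$, each $e_i$ is a matrix with entries
in $\End_{\cK(U_0)}(k)$. Applying $c\mapsto\ol c$ to the entries gives the
matrix $[\ol e_i]$ of a unique equivariant endomorphism $\ol e_i$ of
$\cO_Y\otimes V$ over $Y_0$. The maps $e\mapsto\ol e_i$ are algebra
homomorphisms, and $\ol e_2g=g\ol e_1$. If $\ol e_1=0$, then $e^2=0$ over
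$U_0$. So it suffices to show that $\ol e_i$ extends over $Y_i$.

Let $\psi$ be a component of $e_1$ between two of the summands $k$ and $N$ of
$N(V)$, and let $c\in\End_{\cK(U_0)}(k)$ be the corresponding matrix entry.
Choose a $kE$-linear section $\mu'$ of $\mu$. Over $U_0$ the map $\mu$ is
invertible, so that $\mu'=\tau^{-2}(\nu\otimes\nu)$ by (\ref{nu}). In each of
the four cases we form an endomorphism of $k$ over $U_1$ and compute its
restriction to $U_0$:
$$
\begin{array}{lll}
\psi:k\to k,&\qquad\psi&=\ c,\\[2pt]
\psi:N\to N,&\qquad\mu(\psi\otimes\psi)\mu'&=\ c^2,\\[2pt]
\psi:k\to N,&\qquad\mu(\psi\otimes\psi)&=\ c^2\tau^2,\\[2pt]
\psi:N\to k,&\qquad(\psi\otimes\psi)\mu'&=\ c^2\tau^{-2}.
\end{array}
$$
With $c$ replaced by $\ol c$, each expression on the right therefore lies in
$\cO(U_1)$. The function $\tau^2\in\cO(U_1)$ has only simple zeros. Comparing
orders of vanishing, we find that $\ol c\in\cO(U_1)$ in the first three cases
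and that $\ol c\in\tau^2\cO(U_1)$ in the last. By (\ref{blocks}), this says
that $\ol e_1$ extends over $Y_1$.

For $\ol e_2$, we repeat the argument with $y/(z_3z_4)$ and $\alpha/(z_3z_4)$
in place of $\tau$ and $\nu$. This multiplies $\tau$ and $\nu$ by the same unit
of $\cO(U_0)$, so it does not change $\ol e_2$.
\end{proof}

The following realization theorem is a counterpart for algebraic modules of
\cite[8.8]{CFP}.

\begin{thm}
\label{algebraic}
For every $n\geq1$ there is an absolutely indecomposable algebraic $kE$-module
$X_n$ which has stable Jordan type $n[1]$ at every $\pi$-point whose class lies
in $U_0$. In particular, $X_n$ is neither projective nor periodic, and
$\dim X_n\equiv n\pmod p$.
\end{thm}

\begin{proof}
By Proposition \ref{atiyah}(2), there is an indecomposable $\cF\in\cU$ of rank
$n$, and its endomorphism algebra is local with residue field $k$. Decompose
$\Theta(\cF)$ in $\cK$ as a direct sum of non-projective indecomposable
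modules. The homomorphism $\rho$ sends exactly one of the corresponding
orthogonal idempotents to $1$, and sends the others to $0$. Let $X_n$ be the
summand belonging to the first. The other idempotents are nilpotent over $U_0$,
hence zero there. Thus
\begin{equation}
\label{generic}
X_n\ \cong\ \Theta(\cF)\ \cong\ k^{\oplus n}\qquad\text{over }U_0.
\end{equation}
Moreover, $\rho$ induces a unital $k$-algebra homomorphism
$\End_{kE}(X_n)\to k$. So the local algebra $\End_{kE}(X_n)$ has residue field
$k$, and $X_n$ is absolutely indecomposable.

Restriction along a $\pi$-point with class in $U_0$ is an exact functor on
$\cK$ which annihilates the modules whose support misses $U_0$. It therefore
factors through $\cK(U_0)$, and (\ref{generic}) gives the stable Jordan type
$n[1]$. This implies the congruence for the dimension. It also implies that the
support of $X_n$ is infinite, so that $X_n$ is neither projective nor periodic.

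Finally, choose a power $q$ of $p$ with $q\geq n$. By Proposition
\ref{atiyah}(3), every tensor power of $\cF$ is a direct sum of copies of the
$2q$ indecomposable objects of $\cU$ of rank at most $q$. By Proposition
\ref{mult} and induction, $\Theta(\cF)^{\otimes j}$ is stably the direct sum of
$\Theta(\cF^{\otimes j})$ and a module in $\cJ$. Only finitely many
indecomposable modules occur in these sums as $j$ varies. Hence $\Theta(\cF)$
is algebraic, and so is its summand $X_n$.
\end{proof}

Taking $n$ divisible by $p$ and recalling Theorem \ref{periodic}, we reach the
following conclusion.

\begin{cor}
Both implications of Conjecture \ref{craven} are false for every odd prime $p$
and every field $k$ of characteristic $p$.
\end{cor}

\section{Other finite groups}
\label{other}

We now determine the finite groups all of whose periodic modules are algebraic.
For odd $p$ this will follow from Theorem \ref{periodic}. For $p=2$ the
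relevant groups have order at least $8$, and there is room for a simpler
argument, which uses the Jordan blocks of size $1$ of a central involution.

Let $p=2$, and let $Q$ be a $2$-group with a central subgroup $Z$ of order $2$.
For a $kQ$-module $X$, consider the $k(Q/Z)$-module
$$
\Phi(X)=\widehat\HHH^0(Z,X).
$$
The functor $\Phi$ is cohomological on $\stmod(kQ)$. The cup product
$\Phi(X)\otimes\Phi(X')\to\Phi(X\otimes X')$ is $Q/Z$-equivariant. It is
bijective, because every $kZ$-module is a sum of trivial and free modules.

\begin{prop}
\label{two}
Suppose that $Q/Z$ contains a Klein four group. Then there is an indecomposable
periodic $kQ$-module $M$ such that $\Phi(M)$ is a non-zero direct sum of copies
of $\Omega_{Q/Z}(k)$. This module is not algebraic.
\end{prop}

\begin{proof}
Let $\xi\in\HHH^d(Q,k)$ restrict to zero on $Z$. Applying $\Phi$ to the
triangle $k\to\Sigma^dk\to\cone(\xi)\to\Sigma k$ gives an exact sequence
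$$
0\longrightarrow\Phi(\Sigma^dk)\longrightarrow\Phi(\cone(\xi))
\longrightarrow\Phi(\Sigma k)\longrightarrow0
$$
whose end terms are trivial of dimension one. The maps $\Id:k\to k$ and
$\xi:\Sigma^dk\to\Sigma^{2d}k$ extend to a morphism from this triangle to the
one for $\xi^2$. The induced map $\Phi(\cone(\xi))\to\Phi(\cone(\xi^2))$ is
zero on $\Phi(\Sigma^dk)$ and covers the identity of $\Phi(\Sigma k)$. It
therefore splits the sequence for $\xi^2$, so that
$\Phi(\cone(\xi^2))\cong k\oplus k$.

Let $\xi_1,\dots,\xi_r$ be homogeneous generators of the kernel of the
restriction map $\HHH^*(Q,k)\to\HHH^*(Z,k)$, and set
$$
X=\cone(\xi_1^2)\otimes\dots\otimes\cone(\xi_r^2)\otimes\Omega_{Q/Z}(k),
$$
where the last factor is inflated to $Q$. By Theorem \ref{support}, the support
of $X$ is contained in the image of $\Pi(Z)$, a single point. Also, $\Phi(X)$
is a direct sum of $2^r$ copies of the indecomposable module
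$\Omega_{Q/Z}(k)$. We take for $M$ an indecomposable summand of $X$ with
$\Phi(M)\neq0$.

The module $\Phi(M^{\otimes n})$ has $\Omega^n_{Q/Z}(k)$ as a summand. These
indecomposable modules are pairwise non-isomorphic, since $Q/Z$ contains a
Klein four group. As $\Phi$ is additive, $M$ cannot be algebraic.
\end{proof}

Conjecture B of \cite{Cr3} predicts that a faithful indecomposable module for a
dihedral $2$-group, not induced from a proper subgroup, is algebraic if and
only if it is periodic. The module just constructed is a counterexample.

\begin{cor}
\label{dihedral}
Let $p=2$ and let $Q$ be a dihedral $2$-group of order at least $8$. There is a
faithful indecomposable periodic $kQ$-module which is neither induced from a
proper subgroup nor algebraic.
\end{cor}

\begin{proof}
Let $Z$ be the center of $Q$ and let $M$ be as in Proposition \ref{two}. If $M$
were not faithful, then $Z$ would act trivially on it, so that
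$M=\Phi(M)\cong\Omega_{Q/Z}(k)$. This module has odd dimension, so its support
is all of $\Pi(Q)$ and it is not periodic.

If $M$ were induced from a proper subgroup, it would be induced from a maximal
subgroup $Q'$, which contains $Z$. Then $\Phi(M)$ would be induced from $Q'/Z$.
This is impossible, since its summand $\Omega_{Q/Z}(k)$ has vertex $Q/Z$.
\end{proof}

Combining the two constructions of periodic modules gives the classification.

\begin{thm}
\label{groups}
Let $G$ be a finite group and $k$ a field of characteristic $p>0$. Every
periodic $kG$-module is algebraic if and only if the Sylow $p$-subgroups of $G$
are cyclic or Klein four groups.
\end{thm}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup. If $P$ is cyclic, then $kG$ has finite
representation type and every module is algebraic. Suppose that $P$ is a Klein
four group and that $M$ is periodic. The restriction of $M$ to $P$ is periodic,
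hence algebraic (\cite{Co}; see also \cite{Cr3}). Since $M$ is a summand of the
module induced from this restriction, $M$ is algebraic.

Now suppose that $P$ is neither cyclic nor a Klein four group. If $p$ is odd,
then $P$ has a subgroup $Q\cong\Z/p\Z\times\Z/p\Z$. If $p=2$, then $P$ either
properly contains a Klein four group or is generalized quaternion. In both
cases it has a non-cyclic subgroup $Q$ of order $8$, and every such group is a
central extension of a Klein four group by a group of order $2$. By Theorem
\ref{periodic} or Proposition \ref{two}, there is a periodic $kQ$-module $M$
which is not algebraic. The restriction of $\Ind_Q^G(M)$ to $Q$ has $M$ as a
summand, so $\Ind_Q^G(M)$ is neither projective nor algebraic. It is periodic
because induction commutes stably with $\Omega$.
\end{proof}

\section{Questions}

We close with three questions about $E=\Z/p\Z\times\Z/p\Z$, $p$ odd, which our
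constructions do not answer. Over $\bF_3$, Conjecture \ref{craven} holds in
dimensions $3$ and $6$ by \cite[2.6]{Cr2}, and it fails in dimension $27$ by
Theorem \ref{periodic}.

\begin{ques}
What is the least dimension of a periodic $kE$-module which is not algebraic?
\end{ques}

The construction of \S\ref{second} depends on the four exceptional points,
since every iterated extension of trivial bundles on $\bP^1$ itself is trivial.

\begin{ques}
Is every algebraic $kE$-module of constant Jordan type a direct sum of trivial
and projective modules?
\end{ques}

Theorem \ref{algebraic} settles the case $n[1]$ of the following realization
problem.

\begin{ques}
Which stable Jordan types occur at the generic point of $\Pi(E)$ for absolutely
indecomposable algebraic $kE$-modules?
\end{ques}

\section{APPENDIX: Unipotent bundles on a curve of genus one}

A vector bundle is \emph{unipotent} if it is an iterated extension of copies of
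the structure sheaf. Unipotent bundles on an elliptic curve were classified by
Atiyah \cite{At}, and their tensor products can be described by the Fourier
transform of Mukai \cite{Mu}. We derive here the equivariant form of these
known results which is used in \S\ref{second}.

\begin{prop}
\label{atiyah}
Let $p$ be odd. Let $Y$ be a smooth, projective, geometrically connected curve
of genus one over $k$, with an involution $\iota$ fixing a rational point $o$.
Let $\cU$ be the category of $\iota$-equivariant bundles whose underlying
bundle is unipotent.
\begin{enumerate}
\item Every object of $\cU$ has an equivariant filtration whose quotients are
$\cO_Y$ with the natural action of $\iota$ or with its negative.
\item For each $n\geq1$ there are exactly two isomorphism classes of
indecomposable objects of rank $n$. Their endomorphism algebras are local with
residue field $k$.
\item If $q$ is a power of $p$, then the direct sums of indecomposable objects
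of rank at most $q$ are closed under tensor products.
\end{enumerate}
\end{prop}

\begin{proof}
The unipotent bundles, with the fiber at $o$, form a neutral Tannakian category
\cite[Chapter IV]{No}. They are therefore the finite dimensional discrete
modules over the algebra $\Gamma$ dual to the coordinate ring of a unipotent
affine group scheme. This algebra is an inverse limit of finite dimensional
local algebras with residue field $k$. Its cotangent space is dual to
$\Ext^1(\cO_Y,\cO_Y)=\HHH^1(Y,\cO_Y)$, which has dimension one. Hence $\Gamma$
is a quotient of $k[[t]]$.

Suppose that $\Gamma$ is finite dimensional. Since unipotent bundles are closed
under extensions, the regular module corresponds to a non-zero unipotent bundle
$\cF$ with $\HHH^1(Y,\cF^\vee)=\Ext^1(\cF,\cO_Y)=0$. But $\cF^\vee$ maps onto
$\cO_Y$, and $\HHH^1$ is right exact on a curve. This contradiction shows that
$\Gamma=k[[t]]$.

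Because $\iota$ fixes $o$, it acts on $\Gamma$, and $\cU$ is the category of
finite dimensional discrete modules over the skew group algebra
$\Gamma\rtimes\langle\iota\rangle$. As $p$ is odd, we may choose $t$ to be an
eigenvector of $\iota$. An object of $\cU$ is then a $\Z/2\Z$-graded vector
space with a homogeneous nilpotent operator $t$. It is a direct sum of Jordan
blocks $k[t]/t^n$, each with a generator of one of the two signs. The
endomorphism algebra of such a block is a subalgebra of $k[t]/t^n$. This proves
(1) and (2).

On a tensor product, $t$ acts through its coproduct, which is a power series
without constant term in the commuting variables $t\otimes1$ and $1\otimes t$.
The $q$-th power of this series lies in the ideal generated by $t^q\otimes1$
and $1\otimes t^q$. Thus if $t^q$ annihilates two modules, it annihilates their
tensor product. This proves (3).
\end{proof}

\end{document}
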